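\documentclass[a4paper, 11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs,subcaption,enumerate}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lp}{\operatorname{lp}}
\newcommand{\rp}{\operatorname{rp}}

\title{Recognition of Normal Circular-arc Graphs\\ and Circular-arc Bigraphs Is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular-arc graph is normal if it has a model in which no two arcs cover the circle. The complexity of recognizing these graphs has been open, and so has that of recognizing circular-arc bigraphs and circular-arc digraphs. We prove that all three problems are NP-complete. Following Cao, Derbisz, and Krawczyk, we flip the arcs of the closed neighborhood of a simplicial vertex. This reproves a known link between normality and interval models of bigraphs, in which we encode planar monotone formulas. The same reduction shows that recognizing interval bigraphs is NP-complete. Hence, unless $\mathrm{P}=\mathrm{NP}$, the polynomial-time algorithms published for that problem are incorrect. For the algorithm of Rafiey we also give an explicit counterexample, which needs no complexity assumption.
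\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{circular-arc model} of a graph, every vertex receives an arc of a circle, and the edges are exactly the pairs of vertices whose arcs meet. The graphs that have such a model are the \emph{circular-arc graphs}. Arcs can do two things that intervals cannot: pairwise intersecting arcs may have no common point, and two arcs may meet at both ends, thereby covering the circle. A model is \emph{Helly} if the first does not happen, and \emph{normal} if the second does not. A circular-arc graph is Helly, or normal, if it has a model of that kind.

Recognition is well understood for almost all the resulting classes. It takes linear time for circular-arc graphs~\cite{mcconnell}, for Helly circular-arc graphs~\cite{joeris}, for graphs with a model that is both normal and Helly~\cite{lss,cgs}, and for proper and unit circular-arc graphs (see the survey~\cite{ls}). Normal circular-arc graphs are the exception: whether they can be recognized in polynomial time has remained open~\cite{ls,lss}.

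A second open problem concerns the bipartite analogue. A \emph{bigraph} is a bipartite graph with specified \emph{sides}~$X$ and~$Y$. It is a \emph{circular-arc bigraph} if its vertices can be given arcs so that $x\in X$ and $y\in Y$ are adjacent exactly when their arcs meet; nothing is required of two arcs from the same side. In a \emph{circular-arc digraph}, every vertex has a source arc and a sink arc, and there is an edge from~$u$ to~$v$ exactly when the source arc of~$u$ meets the sink arc of~$v$. With intervals in place of arcs one obtains \emph{interval bigraphs}~\cite{hkm} and \emph{interval digraphs}~\cite{sdrw}. Circular-arc digraphs go back to Sen, Das, and West~\cite{sdw} in 1989. Several characterizations are known~\cite{sdw,basu,pauldas}, and Safe~\cite{safe} recognized proper circular-arc bigraphs in linear time. The general recognition problem was recently listed as open again by Paul and Das~\cite{pauldas}.

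We settle both problems.

\begin{theorem}\label{thm:main}
The recognition problem is NP-complete for each of the following classes:
\begin{enumerate}[i)]
\item normal circular-arc graphs, even if the input is co-bipartite and is given with a circular-arc model;
\item circular-arc bigraphs, and circular-arc digraphs;
\item interval bigraphs, and interval digraphs.
\end{enumerate}
\end{theorem}

Part~(iii) conflicts with the literature. M\"uller~\cite{muller} published a polynomial-time algorithm for recognizing interval bigraphs, Rafiey~\cite{rafiey} published a faster one, and the latter was extended in~\cite{mr}. Because of M\"uller's algorithm, the co-bipartite case of part~(i) has also been regarded as tractable~\cite{lss}. By Theorem~\ref{thm:main}, none of these algorithms is both correct and polynomial unless $\mathrm{P}=\mathrm{NP}$. In Appendix~\ref{sec:algorithm} we show unconditionally that the last stage of Rafiey's algorithm fails, on a bigraph with 132 vertices. We do not identify the faulty step in M\"uller's algorithm. The only outside result needed for Theorem~\ref{thm:main} is the NP-completeness of planar monotone 3-SAT~\cite{dbk}.

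To relate normal models to interval bigraphs, we use the approach of Cao, Derbisz, and Krawczyk~\cite{cdk}, continued in~\cite{ck}, which builds on a transformation of McConnell~\cite{mcconnell}. To \emph{flip} an arc is to replace it with the other arc that has the same endpoints. If $s$ is a simplicial vertex, then flipping the arcs of~$N[s]$ in a suitable model leaves only intervals, and nonadjacency between $N[s]$ and the other vertices becomes containment. A question about the circle is thus reduced to the existence of intervals with a prescribed pattern. The models used in~\cite{cdk} are \emph{normalized}. Despite the name, normalization may create pairs of arcs that cover the circle, so we cannot use it. A second simplicial vertex will take its place.

For a bigraph~$B$ with sides $X$ and~$Y$, let $G(B)$ be the following co-bipartite graph. It consists of two cliques, $X\cup\{s_X\}$ and $Y\cup\{s_Y\}$, where $s_X$ and $s_Y$ are new vertices. The edges between the cliques are the pairs $xy$ with $x\in X$, $y\in Y$, and $xy\notin E(B)$. A \emph{flipped model} of~$G(B)$ assigns to the vertices $v\in X\cup Y$ intervals~$F(v)$, with distinct endpoints and with $0$ in their interiors, such that
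\begin{equation}\label{eq:sharp}\tag{$\sharp$}
F(x)\subset F(y) \iff xy\notin E(G(B)) \qquad\text{for all } x\in X \text{ and } y\in Y.
\end{equation}
This is the containment pattern of~\cite{cdk} for the clique~$N[s_Y]$. A pair $x\in X$, $y\in Y$ is \emph{inverted} if $F(y)\subset F(x)$.

\begin{theorem}\label{thm:correlation}
For a bigraph~$B$, the following are equivalent.
\begin{enumerate}[i)]
\item The graph~$G(B)$ is a normal circular-arc graph.
\item The graph~$G(B)$ has a flipped model with no inverted pair.
\item The bigraph~$B$ is an interval bigraph.
\end{enumerate}
\end{theorem}

Apart from the two added vertices, the equivalence of (i) and~(iii) is a theorem of Hell and Huang~\cite{hh}. We include a short proof by flipping, since flipped models also supply the circular-arc models promised in Theorem~\ref{thm:main}(i). The new step is the following reduction.

\begin{theorem}\label{thm:reduction}
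From a planar monotone formula~$\Phi$ one can construct in polynomial time a connected bigraph~$B(\Phi)$ that is an interval bigraph if and only if $\Phi$ is satisfiable.
\end{theorem}

The reduction rests on a simple fact. In an interval model of a $4$-cycle, the two intervals from~$X$ may leave a gap between them, and so may the two from~$Y$, but not both. The same fact lies behind the exobicliques of~\cite{hh}. We use it as a Boolean variable. A clause becomes a vertex that has to be placed in a gap belonging to one of its variables. Planarity ensures that this vertex has the same neighbors whichever gap it takes.

Theorem~\ref{thm:main} also limits what forbidden induced subgraphs can achieve. Interval graphs~\cite{lb} and split circular-arc graphs~\cite{cdk} are characterized by a few explicit families. Nothing comparable should be expected for normality.

\begin{corollary}\label{cor:forbidden}
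Unless $\mathrm{NP}=\mathrm{coNP}$, there is no family~$\mathcal F$ of graphs such that membership in~$\mathcal F$ is in $\mathrm{NP}$ and a circular-arc graph is normal exactly when it has no induced subgraph in~$\mathcal F$. The same holds for interval bigraphs, and for circular-arc bigraphs, among all bigraphs.
\end{corollary}

\section{Preliminaries}\label{sec:pre}

We write $V(G)$ and~$E(G)$ for the vertices and edges of a finite graph~$G$, and $N[v]$ for the set consisting of~$v$ and its neighbors. The vertex~$v$ is \emph{simplicial} when $N[v]$ is a clique, and $G$ is \emph{co-bipartite} when $V(G)$ is the union of two cliques. Arcs and intervals are closed, and may be single points. An \emph{interval model} of a bigraph gives every vertex~$v$ an interval $I(v)=[\lp(v),\rp(v)]$ so that two vertices from different sides are adjacent exactly when their intervals meet.

By enlarging all arcs or intervals slightly, we can give them positive lengths and distinct endpoints without changing which of them meet. A normal model stays normal, because the set left uncovered by two closed arcs is open. A model is then described by the order of its endpoints, so all the problems in Theorem~\ref{thm:main} belong to~NP.

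\begin{lemma}\label{lem:flip}
Let $B$ be a bigraph.
\begin{enumerate}[i)]
\item If $G(B)$ has a normal circular-arc model, then it has a flipped model with no inverted pair.
\item From a flipped model of~$G(B)$ one can construct in polynomial time a circular-arc model of~$G(B)$ in which two arcs cover the circle if and only if their vertices form an inverted pair.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take a normal model with distinct endpoints, and let $A(v)$ be the arc of~$v$. The arcs of the clique~$N[s_Y]$ all avoid~$A(s_X)$. They can therefore be viewed as pairwise intersecting intervals, and they share a point~$p$ that is not an endpoint of any arc. Since $p\in A(s_Y)$, no other arc contains~$p$. Symmetrically, there is a point~$q$, not an endpoint, that lies in the arcs of~$N[s_X]$ and in no others.

Flip the arcs of~$N[s_Y]$. Now every arc avoids~$p$ and contains~$q$. We cut the circle at~$p$ and take $q$ as the origin, obtaining intervals~$F(v)$. For $x\in X$ and $y\in Y$, the arcs $A(x)$ and~$A(y)$ are disjoint if and only if $F(x)\subset F(y)$, and they cover the circle if and only if $F(y)\subset F(x)$. Hence \eqref{eq:sharp} holds and no pair is inverted.

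(ii) Choose $L$ so that all the intervals lie in~$(-L,L)$, and form a circle from $[-L,L]$ by identifying its ends into one point~$p$. Let $A(x)=F(x)$ for $x\in X$, and let $A(y)$ be the flip of~$F(y)$ for $y\in Y$. Let $A(s_X)=\{0\}$ and $A(s_Y)=\{p\}$. The arcs of~$N[s_X]$ contain~$0$ and avoid~$p$, while those of~$N[s_Y]$ contain~$p$ and avoid~$0$. Together with~\eqref{eq:sharp}, this shows that we have a model of~$G(B)$. Two arcs from the same clique do not cover the circle, nor do two disjoint arcs. Only pairs $x\in X$, $y\in Y$ remain, and their arcs cover the circle exactly when $F(y)\subset F(x)$.
\end{proof}

In the next lemma we do not require $\lp(v)\le\rp(v)$. Such reversed intervals are familiar from signed-interval models~\cite{hhmr}.

\begin{lemma}\label{lem:signed}
Suppose that numbers $\lp(v)$ and~$\rp(v)$ are given for the vertices of a bigraph~$B$, and that $x\in X$ and $y\in Y$ are adjacent in~$B$ if and only if
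\begin{equation}\label{eq:two}
\lp(x)\le \rp(y) \quad\text{and}\quad \lp(y)\le \rp(x).
\end{equation}
Then one can construct in polynomial time a flipped model of~$G(B)$ in which the inverted pairs are those for which both inequalities in~\eqref{eq:two} fail.
\end{lemma}
\begin{proof}
Decrease every $\lp(v)$ and increase every $\rp(v)$ slightly so that all the numbers become distinct, and then replace them with their ranks. This does not affect any inequality in~\eqref{eq:two}. Let $M$ be larger than every rank, and set
\[
F(x)=[\rp(x)-M,\ \lp(x)] \qquad\text{and}\qquad F(y)=[\lp(y)-M,\ \rp(y)].
\]
These intervals have distinct endpoints and have $0$ in their interiors. Moreover, $F(x)\subset F(y)$ if and only if both inequalities hold, and $F(y)\subset F(x)$ if and only if both fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correlation}]
Statements (i) and~(ii) are equivalent by Lemma~\ref{lem:flip}. In an interval model the two inequalities in~\eqref{eq:two} cannot both fail, so (iii) implies~(ii) by Lemma~\ref{lem:signed}.

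Assume (ii), and write $F(v)=[\alpha(v),\beta(v)]$. We may suppose that the endpoints are integers in~$(-L,L)$. For $-L<t<0$, let
\[
h(t)=\max\bigl(\{0\}\cup\{\beta(x)\mid x\in X,\ \alpha(x)\le t\}\bigr)+\frac{t+L}{L}.
\]
The function~$h$ is strictly increasing, and $\beta(x)<h(\alpha(x))$ for all $x\in X$. Let $y\in Y$. As no pair is inverted, every $x\in X$ with $\alpha(x)<\alpha(y)$ has $\beta(x)\le\beta(y)-1$. Also $0\le\beta(y)-1$, and hence $h(\alpha(y))<\beta(y)$. We may thus define intervals
\[
I(x)=[\beta(x),\ h(\alpha(x))] \qquad\text{and}\qquad I(y)=[h(\alpha(y)),\ \beta(y)].
\]
They meet if and only if $\beta(x)\le\beta(y)$ and $\alpha(y)\le\alpha(x)$. By~\eqref{eq:sharp}, this happens exactly when $xy\in E(B)$.
\end{proof}

We turn to formulas. A clause is \emph{positive} if none of its literals is negated, and \emph{negative} if all are. A \emph{planar monotone formula} is a conjunction of positive and negative clauses, each with one to three literals, given together with a drawing of the following kind. The variables are disjoint segments of a horizontal line. Each clause is a horizontal segment, joined to each of its variables by one vertical leg. Positive clauses are drawn above the line and negative clauses below it, and the drawings of different clauses do not meet.

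\begin{theorem}[de Berg and Khosravi~\cite{dbk}]\label{thm:sat}
It is NP-complete to decide whether a planar monotone formula is satisfiable.
\end{theorem}

Let the variables be $z_1,\dots,z_n$ from left to right, and write $i\in C$ if $z_i$ occurs in the clause~$C$. By adding two unused variables, we may assume that $z_1$ and~$z_n$ occur in no clause. After a monotone change of coordinates, the segment of~$z_i$ is
\[
Z_i=[4i-3,\ 4i-1],
\]
which we call a \emph{site}. The points where the legs of a clause meet the line are its \emph{feet}, and we may take them to be interior points of the sites. Two curves in a half-plane must meet if their ends alternate along its boundary. Hence the drawing has the following property, and we use nothing else about it.
\begin{equation}\label{eq:planar}
\parbox{.85\linewidth}{Two distinct clauses of the same sign have no common foot, and there are no points $f<g<f'<g'$ such that $f,f'$ are feet of one of them and $g,g'$ are feet of the other.}
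\end{equation}

\section{Bigraphs that encode formulas}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:reduction}. Fix a planar monotone formula~$\Phi$. Let $\varepsilon>0$ be less than half the distance between any two distinct points among the feet and the endpoints of the sites.

\subsection{The construction}

For each clause~$C$, the bigraph~$B(\Phi)$ has a \emph{clause vertex}~$c_C$. It belongs to~$X$ if $C$ is positive and to~$Y$ if $C$ is negative. All other vertices are \emph{frame vertices}, and each frame vertex~$v$ has a \emph{base interval}~$J(v)$. They are listed below, where $i$ ranges over $0,\dots,n$, and $C$ ranges over the clauses, the feet of~$C$ being $f_1<\dots<f_d$.

\begin{center}
\begin{tabular}{llll}
\toprule
name & vertices & side & base interval\\
\midrule
\emph{posts} & $a_i,\ b_i$ & $a_i\in X,\ b_i\in Y$ & $\{4i\}$\\
\emph{links} & $x_i,\ y_i$ & $x_i\in X,\ y_i\in Y$ & $[4i-1,\ 4i+1]$\\
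\emph{roof} & $r_C$ & opposite to $c_C$ & $[f_1,\ f_d]$\\
\emph{blockers} & $u_{C,j}$, $1\le j<d$ & opposite to $c_C$ & $[f_j+\varepsilon,\ f_{j+1}-\varepsilon]$\\
\bottomrule
\end{tabular}
\end{center}

No site contains a point~$4i$. The links with indices $i-1$ and~$i$ touch the site~$Z_i$, at its left and right endpoint respectively. The base interval of a roof or a blocker has both endpoints in sites.

\begin{proposition}\label{prop:uniform}
Let $D$ be a clause, and let $v$ be a frame vertex on the side opposite to~$c_D$. Then $J(v)$ contains either all the feet of~$D$ or none of them.
\end{proposition}
\begin{proof}
Base intervals of posts and links contain no feet. Otherwise, $v$ is the roof or a blocker of a clause~$C$ with the same sign as~$D$. If $C=D$, then the roof contains all the feet and the blockers contain none. Suppose that $C\ne D$, and let $f_1<\dots<f_d$ be the feet of~$C$. By~\eqref{eq:planar}, either all the feet of~$D$ lie outside~$[f_1,f_d]$, or they all lie in one open interval~$(f_j,f_{j+1})$. In the first case $J(v)$ contains none of them. In the second case, by the choice of~$\varepsilon$, they all lie in $J(r_C)$ and $J(u_{C,j})$, and none lies in the base interval of another blocker of~$C$.
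\end{proof}

For a frame vertex~$v$, let $\widehat J(v)$ be the union of~$J(v)$ and all the sites it meets. The edges of~$B(\Phi)$ between the two sides are as follows.
\begin{enumerate}[(E1)]
\item Frame vertices $u$ and~$v$ are adjacent if and only if $\widehat J(u)\cap\widehat J(v)\ne\emptyset$.
\item A clause vertex~$c_C$ is adjacent to a frame vertex~$v$ if and only if $J(v)$ contains the feet of~$C$.
\item No two clause vertices are adjacent.
\end{enumerate}
If $\Phi$ has $m$ clauses, then $B(\Phi)$ has at most $4(n+m+1)$ vertices, and it can be built in polynomial time. We record three consequences of the definition.
\begin{itemize}
\item The vertices $a_i,b_i,x_i,y_i$ form a $4$-cycle.
\item A frame vertex whose base interval meets~$Z_i$ is adjacent to the links with indices $i-1$ and~$i$ on the other side. In particular, $x_{i-1}y_i$ and $x_iy_{i-1}$ are edges.
\item A clause vertex is adjacent to its own roof. It is not adjacent to its own blockers, to any post, or to any link.
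\end{itemize}
It follows that $B(\Phi)$ is connected.

\subsection{Interval models}

Fix a truth assignment, and call a site \emph{true} or \emph{false} according to the value of its variable. For a frame vertex~$v$, let
\[
I(v)=
\begin{cases}
\text{the union of $J(v)$ and the true sites it meets} & \text{if } v\in X,\\
\text{the union of $J(v)$ and the false sites it meets} & \text{if } v\in Y.
\end{cases}
\]
Each $I(v)$ is an interval. Now take any set of clauses satisfied by the assignment. For each clause~$C$ in this set, let $I(c_C)$ consist of a single foot of~$C$, chosen in a true site if $C$ is positive and in a false site if $C$ is negative. We call the resulting family of intervals a \emph{standard model}; see Figure~\ref{fig:site}.

\begin{figure}[ht]
\centering\small
\begin{subfigure}[b]{.47\linewidth}
\centering
\begin{tikzpicture}[xscale=.95,yscale=.5]
\fill[gray!20] (1,-.6) rectangle (3,3.6);
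\node at (2,-1.2) {$Z_i$};
\draw[thick,blue] (-.5,3) node[left] {$x_{i-1}$} -- (3,3);
\draw[thick,blue] (1,2) -- (4.5,2) node[right] {$x_i$};
\draw[thick,red] (-.5,1) node[left] {$y_{i-1}$} -- (1,1);
\draw[thick,red] (3,0) -- (4.5,0) node[right] {$y_i$};
\node[circle,fill=blue,inner sep=1.5pt] at (2,.5) {};
\end{tikzpicture}
\caption{a true site}
\end{subfigure}
\quad
\begin{subfigure}[b]{.47\linewidth}
\centering
\begin{tikzpicture}[xscale=.95,yscale=.5]
\fill[gray!20] (1,-.6) rectangle (3,3.6);
\node at (2,-1.2) {$Z_i$};
\draw[thick,blue] (-.5,3) node[left] {$x_{i-1}$} -- (1,3);
\draw[thick,blue] (3,2) -- (4.5,2) node[right] {$x_i$};
\draw[thick,red] (-.5,1) node[left] {$y_{i-1}$} -- (3,1);
\draw[thick,red] (1,0) -- (4.5,0) node[right] {$y_i$};
\node[circle,fill=red,inner sep=1.5pt] at (2,2.5) {};
\end{tikzpicture}
\caption{a false site}
\end{subfigure}
\caption{The four links at a site represent the same $4$-cycle in both cases. There is room for clause vertices (the dot) from~$X$ in~(a), and from~$Y$ in~(b).}
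\label{fig:site}
\end{figure}

\begin{lemma}\label{lem:standard}
A standard model is an interval model of the subgraph of~$B(\Phi)$ induced by the vertices it contains. In particular, if $\Phi$ is satisfiable, then $B(\Phi)$ is an interval bigraph.
\end{lemma}
\begin{proof}
First, let $u\in X$ and $v\in Y$ be frame vertices. If they are not adjacent, then $I(u)\cap I(v)\subseteq\widehat J(u)\cap\widehat J(v)=\emptyset$. Otherwise, take a point $t\in\widehat J(u)\cap\widehat J(v)$. If $t$ is in no site, then $t\in J(u)\cap J(v)\subseteq I(u)\cap I(v)$. If $t\in Z_i$, then both $J(u)$ and~$J(v)$ meet~$Z_i$, because the sites are pairwise disjoint. When $Z_i$ is true, $I(u)$ contains~$Z_i$ and hence meets~$I(v)$. When $Z_i$ is false, $I(v)$ contains~$Z_i$ and hence meets~$I(u)$.

Second, let $C$ be a positive clause with $I(c_C)=\{f\}$, and let $v\in Y$ be a frame vertex. The point~$f$ lies in a true site, while $I(v)$ differs from~$J(v)$ only in false sites. Thus, $f\in I(v)$ if and only if $f\in J(v)$. By Proposition~\ref{prop:uniform} and~(E2), this holds exactly when $c_C$ and~$v$ are adjacent. The argument for a negative clause is symmetric.

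Finally, the vertices of a positive clause and a negative clause are placed in different sites, in agreement with~(E3).
\end{proof}

For the converse, consider an arbitrary interval model $\{I(v)\}$ of~$B(\Phi)$. For $k=0,\dots,n$, choose a point
\[
t_k\in I(a_k)\cap I(b_k).
\]
If $v$ is a clause vertex, or a frame vertex with $4k\notin J(v)$, then $v$ is not adjacent to the post with index~$k$ on the other side. Therefore,
\begin{equation}\label{eq:avoid}
t_k\notin I(v)\quad\text{if $v$ is a clause vertex or a frame vertex with $4k\notin J(v)$.}
\end{equation}
In particular, the points $t_0,\dots,t_n$ are distinct. The next lemma says that they play the role of the points $0,4,\dots,4n$.

\begin{lemma}\label{lem:frame}
After reflecting the model if necessary, $t_0<t_1<\dots<t_n$. Moreover, for every frame vertex~$v$ and every $k$ with $1\le k\le n-1$, the interval~$I(v)$ lies to the left of~$t_k$, contains~$t_k$, or lies to the right of~$t_k$, according as $J(v)$ lies to the left of~$4k$, contains~$4k$, or lies to the right of~$4k$.
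\end{lemma}
\begin{proof}
For $0\le k\le n$, let $L_k$ be the set of posts and links with indices less than~$k$, and $R_k$ the set of those with indices greater than~$k$. If $L_k$ is nonempty, it induces a connected subgraph, so the union of its intervals is an interval. This union avoids~$t_k$ by~\eqref{eq:avoid}. The same is true of~$R_k$.

Let $1\le k\le n-1$. The intervals of~$L_{k+1}$ cover $t_{k-1}$ and~$t_k$, so $t_{k+1}$ does not lie between these two points. The intervals of~$R_{k-1}$ cover $t_k$ and~$t_{k+1}$, so $t_{k-1}$ does not lie between those two. Hence $t_k$ lies between $t_{k-1}$ and~$t_{k+1}$. The sequence is thus monotone, and we may assume that it increases. The intervals of~$L_k$ then lie to the left of~$t_k$, and those of~$R_k$ to the right.

Suppose that $J(v)$ lies to the left of~$4k$. If $v$ is a post or a link, then $v\in L_k$. Otherwise, $J(v)$ meets a site~$Z_i$ with $i\le k$, and so $v$ is adjacent to a link with index~$i-1$, which is in~$L_k$. Since $t_k\notin I(v)$, in both cases $I(v)$ lies to the left of~$t_k$. The case that $J(v)$ lies to the right of~$4k$ is symmetric.

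Suppose that $4k\in J(v)$. If $v$ is a post, then $t_k\in I(v)$ by the choice of~$t_k$. Otherwise, $J(v)$ meets both $Z_k$ and~$Z_{k+1}$. Then $v$ is adjacent to a link with index~$k-1$ and to a link with index~$k+1$. Their intervals lie on different sides of~$t_k$, and so $t_k\in I(v)$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $B(\Phi)$ is an interval bigraph, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Take a model as in Lemma~\ref{lem:frame}, and let $U_i$ be the open interval~$(t_{i-1},t_i)$ for $i=1,\dots,n$.

We first show that every clause~$C$ has an index $i\in C$ with $I(c_C)\subset U_i$. Let $i_1<\dots<i_d$ be the indices of the variables of~$C$, and recall that $2\le i_1$ and $i_d\le n-1$. The base interval of the roof~$r_C$ lies strictly between $4(i_1-1)$ and~$4i_d$. By Lemma~\ref{lem:frame}, $I(r_C)\subset(t_{i_1-1},t_{i_d})$. The interval~$I(c_C)$ meets~$I(r_C)$, and by~\eqref{eq:avoid} it contains none of the points~$t_k$. Hence $I(c_C)\subset U_i$ for some $i$ with $i_1\le i\le i_d$. If $i\notin C$, then $i_j<i<i_{j+1}$ for some~$j$, and $J(u_{C,j})$ contains both $4(i-1)$ and~$4i$. By Lemma~\ref{lem:frame}, $I(u_{C,j})$ contains~$U_i$, and so it meets~$I(c_C)$. This is impossible, since $u_{C,j}$ and~$c_C$ are nonadjacent vertices on different sides.

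Next, we show that no $U_i$ contains the intervals of two clause vertices $c\in X$ and $c'\in Y$. Suppose otherwise; then $2\le i\le n-1$. The two intervals are disjoint by~(E3). Assume that $I(c)$ lies to the left of~$I(c')$. The interval~$I(y_{i-1})$ contains~$t_{i-1}$ and is disjoint from~$I(c)$, so it lies to the left of~$I(c)$. The interval~$I(x_i)$ contains~$t_i$ and is disjoint from~$I(c')$, so it lies to the right of~$I(c')$. Thus $I(x_i)\cap I(y_{i-1})=\emptyset$, although $x_iy_{i-1}$ is an edge. If $I(c')$ lies to the left of~$I(c)$, the edge $x_{i-1}y_i$ gives the same contradiction.

Set $z_i$ to true if and only if $U_i$ contains $I(c_C)$ for some positive clause~$C$. By the first claim, every positive clause has a true variable. By the two claims together, every negative clause has a false variable.
\end{proof}

Theorem~\ref{thm:reduction} follows from Lemmas~\ref{lem:standard} and~\ref{lem:sound}.

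\section{Circular-arc graphs and circular-arc bigraphs}\label{sec:circle}

The graph~$G(B(\Phi))$ is a circular-arc graph whether or not $\Phi$ is satisfiable. Indeed, every selection of one literal from each clause gives a model, in which the pairs of arcs covering the circle correspond to the pairs of contradictory literals.

\begin{proposition}\label{prop:always}
Select one foot of each clause of~$\Phi$ arbitrarily. One can construct in polynomial time a circular-arc model of~$G(B(\Phi))$ in which two arcs cover the circle if and only if they belong to the vertices of a positive and a negative clause whose selected feet lie in the same site.
\end{proposition}
\begin{proof}
Define two strictly increasing maps $\lambda$ and~$\rho$ on the line. Both fix every point outside the sites. The map~$\lambda$ sends each site affinely onto its left third, and $\rho$ sends it affinely onto its right third. If $s$ and~$t$ lie in a common site, then $\lambda(s)<\rho(t)$. Otherwise, $\lambda(s)$ and~$\rho(t)$ compare in the same way as $s$ and~$t$. Set
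\[
(\lp(v),\rp(v))=
\begin{cases}
(\lambda(s),\rho(t)) & \text{if $v$ is a frame vertex with $J(v)=[s,t]$},\\
(\rho(f),\lambda(f)) & \text{if $v$ is a clause vertex with selected foot $f$}.
\end{cases}
\]
We examine the two inequalities in~\eqref{eq:two} for vertices on different sides.

For frame vertices $u$ and~$v$, we have $\lp(u)\le\rp(v)$ if and only if the left endpoint of~$\widehat J(u)$ is at most the right endpoint of~$\widehat J(v)$. Thus both inequalities hold exactly when $u$ and~$v$ are adjacent, and they never both fail.

For a clause vertex with selected foot~$f$ and a frame vertex with base interval~$[s,t]$, the inequalities say that $f\le t$ and $s\le f$. They never both fail. By Proposition~\ref{prop:uniform}, they both hold exactly when the vertices are adjacent.

For two clause vertices with selected feet $f$ and~$g$, the inequalities are $\rho(f)\le\lambda(g)$ and $\rho(g)\le\lambda(f)$. Both fail if $f$ and~$g$ lie in the same site, and exactly one fails otherwise. This agrees with~(E3).

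The statement now follows from Lemmas~\ref{lem:signed} and~\ref{lem:flip}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in NP was noted in Section~\ref{sec:pre}. We reduce from the problem in Theorem~\ref{thm:sat}. Let $B=B(\Phi)$. Theorem~\ref{thm:reduction} settles the case of interval bigraphs.

By Theorems~\ref{thm:correlation} and~\ref{thm:reduction}, the co-bipartite graph~$G(B)$ is a normal circular-arc graph if and only if $\Phi$ is satisfiable. Proposition~\ref{prop:always} provides a circular-arc model of it. This proves~(i).

Let $B'$ be obtained from~$B$ by adding two new vertices $x^*\in X$ and $y^*\in Y$ and the single edge~$x^*y^*$. If $B$ is an interval bigraph, then so is~$B'$, and hence $B'$ is a circular-arc bigraph. Conversely, in a circular-arc model of~$B'$, a point common to the arcs of $x^*$ and~$y^*$ lies in no other arc. Cutting the circle there gives an interval model of~$B$. This settles the case of circular-arc bigraphs.

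Finally, direct every edge of~$B'$ from $X$ to~$Y$. If $\Phi$ is satisfiable, take an interval model of~$B'$, and use its intervals as the source intervals of~$X$ and the sink intervals of~$Y$. Let the remaining source and sink intervals be distinct points outside the model. This shows that the digraph is an interval digraph, hence a circular-arc digraph. Conversely, if it is a circular-arc digraph, then the source arcs of~$X$ and the sink arcs of~$Y$ form a circular-arc model of~$B'$, and so $\Phi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forbidden}]
Suppose that such a family~$\mathcal F$ exists. Every no-instance of the corresponding problem in Theorem~\ref{thm:main} then has a short certificate, namely an induced subgraph together with a certificate that it belongs to~$\mathcal F$. An NP-complete problem thus lies in coNP, which implies $\mathrm{NP}=\mathrm{coNP}$.
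\end{proof}

The reduction answers one more question. A graph is an \emph{interval $k$-graph} if it has a proper $k$-coloring and an assignment of intervals such that two vertices of different colors are adjacent exactly when their intervals meet. M\"uller and Rafiey~\cite{mr} asked whether these graphs can be recognized in polynomial time when the coloring is not given.

\begin{corollary}
For every fixed $k\ge2$, recognizing interval $k$-graphs is NP-complete, whether or not the coloring is part of the input.
\end{corollary}
\begin{proof}
Add to~$B(\Phi)$ a clique of $k-2$ new vertices, each adjacent to all the old ones. Since $B(\Phi)$ is connected, the new graph has a unique proper $k$-coloring up to renaming the colors: its classes are $X$, $Y$, and $k-2$ singletons. The new vertices can be given an interval that contains all the others. Hence the new graph is an interval $k$-graph if and only if $B(\Phi)$ is an interval bigraph.
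\end{proof}

\appendix
\section{A counterexample to a published recognition algorithm}\label{sec:algorithm}

We follow the description of Rafiey's algorithm in Sections 2 and~3 of the arXiv version of~\cite{rafiey}. The \emph{pair digraph} of a bigraph~$B$ has as vertices the ordered pairs of distinct vertices of~$B$. It has two kinds of edges:
\begin{itemize}
\item $(u,v)\to(u',v)$ if $u$ and~$v$ are on the same side, $uu'\in E(B)$, and $vu'\notin E(B)$;
\item $(u,v)\to(u,v')$ if $u$ and~$v$ are on different sides, $vv'\in E(B)$, and $uv\notin E(B)$.
\end{itemize}
Order the vertices of an interval model by their right endpoints, breaking ties arbitrarily. If $u<v<w$ and $I(u)$ meets~$I(w)$, then $I(v)$ meets~$I(w)$. It follows that the set of pairs $(u,v)$ with $u<v$ is \emph{closed}, meaning that no edge of the pair digraph leaves it.

Reversing all the pairs of a strong component gives a strong component, said to be \emph{coupled} with it. The first stage of the algorithm selects one of every two coupled nontrivial components, and it may try either one first. The next two stages close the selection under edges and transitivity, and revise it if the pairs obtained form a directed cycle on~$V(B)$. The input is rejected only if a component is coupled with itself or such a cycle appears in these three stages. The fourth stage adds the remaining pairs greedily and never rejects.

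Call a set~$D$ of pairs \emph{consistent} if it is a strict partial order, is closed, and contains one of every two coupled nontrivial components. If such a set exists, then no component is coupled with itself, and the first stage may select the components inside~$D$. All the pairs produced in the first three stages then belong to~$D$, so the input is not rejected. The fourth stage can therefore be correct only if every connected bigraph with a consistent set is an interval bigraph.

\begin{proposition}
There is a connected bigraph on $132$ vertices that has a consistent set but is not an interval bigraph.
\end{proposition}
\begin{proof}
We use $17$ variables. The first and the last are unused. Between them are three consecutive blocks $p_j,p'_j,m_j,q'_j,q_j$, in this order, for $j=1,2,3$. The formula~$\Phi_0$ has the following clauses, for all $j$ and all $k>j$ in $\{1,2,3\}$:
\[
\begin{array}{lll}
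p'_j\vee m_j\vee q_j, & q'_j\vee q_j, & p_j\vee p_k,\\[2pt]
\neg p_j\vee\neg m_j\vee\neg q'_j,\qquad & \neg p_j\vee\neg p'_j,\qquad & \neg q_j\vee\neg q_k.
\end{array}
\]
To draw the positive clauses, put $q'_j\vee q_j$ between the last two legs of $p'_j\vee m_j\vee q_j$. For $j=1,2$, put these two clauses under $p_j\vee p_{j+1}$, and put $p_1\vee p_2$ and $p_2\vee p_3$ under $p_1\vee p_3$. The negative clauses are drawn in the same way with left and right exchanged. Thus $\Phi_0$ is a planar monotone formula. The bigraph $B=B(\Phi_0)$ has $4\cdot18+6\cdot4+12\cdot3=132$ vertices.

Call an assignment \emph{admissible} if it satisfies the twelve clauses with two literals. In such an assignment, at most one~$p_j$ is false and at most one~$q_j$ is true. Hence for some~$j$, the variable~$p_j$ is true and $q_j$ is false. Then $p'_j$ is false and $q'_j$ is true, and the two long clauses of this block demand opposite values of~$m_j$. So $\Phi_0$ is unsatisfiable, and $B$ is not an interval bigraph by Lemma~\ref{lem:sound}.

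We claim that, given an admissible assignment, two variables, and a clause~$C$, some admissible assignment satisfies~$C$ and keeps the values of the two variables. This is trivial if $C$ has two literals, so let $C$ be a long clause of block~$j$. Divide the used variables into three groups, according to their letters $p$, $m$, and~$q$. Each short clause lies within one group, while $C$ has a literal in every group. Some group contains neither of the two variables, and we reassign only this group.
\begin{itemize}
\item In the group~$m$, give $m_j$ the value that satisfies~$C$.
\item In the group~$p$, make $p_j$ false and $p'_j$ true, and give $p_k$ and~$p'_k$ the opposite values for $k\ne j$.
\item In the group~$q$, make $q_j$ true and $q'_j$ false, and give $q_k$ and~$q'_k$ the opposite values for $k\ne j$.
\end{itemize}
This proves the claim.

From now on, a \emph{model} is a standard model of an admissible assignment. It contains all the frame vertices and some clause vertices. Fix a linear order of~$V(B)$ in which the frame vertices are sorted by the right endpoints of their base intervals. We order the vertices of each model by right endpoints, breaking ties by this fixed order.

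The right endpoint of a frame vertex depends on at most one variable, and a clause vertex can stay at its foot as long as one variable keeps its value. The claim therefore gives the following.
\begin{equation}\label{eq:extend}
\parbox{.85\linewidth}{If a model contains $u$ and~$v$, then for every vertex~$w$ some model contains $u$, $v$, and~$w$, and orders $u$ and~$v$ in the same way.}
\end{equation}
Admissible assignments exist, so by applying \eqref{eq:extend} twice we see that any two vertices lie in a common model.

Let $D$ be the set of pairs $(u,v)$ such that $u$ precedes~$v$ in every model containing both. It never contains both $(u,v)$ and~$(v,u)$. Suppose that $(u,w),(w,v)\in D$, and take a model containing $u$ and~$v$. By~\eqref{eq:extend}, we may assume that it also contains~$w$, and so $u$ precedes~$v$. Thus $D$ is a strict partial order. Likewise, suppose that $(u,v)\in D$ and $(u,v)\to(u',v)$, and take a model containing $u'$ and~$v$. We may assume that it contains~$u$. Its order is closed by Lemma~\ref{lem:standard}, so $u'$ precedes~$v$. Edges of the second kind are treated in the same way, and hence $D$ is closed.

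Next, any two nonadjacent frame vertices appear in the fixed order in every model. This is clear unless the right endpoints of their base intervals lie in a common site. In that case the two vertices are on the same side by~(E1). Either both endpoints move to the right end of the site, producing a tie, or neither moves. Nonadjacent frame vertices are therefore comparable in~$D$.

Finally, take a directed cycle in a nontrivial strong component. Every pair on it consists of nonadjacent vertices, and the two coordinates are replaced alternately, each time with a neighbor. By~(E3), the second coordinate is at some moment a frame vertex~$v$. While it remains~$v$, the first coordinate takes two adjacent values, one of which is a frame vertex~$u$. Now $D$ contains $(u,v)$ or~$(v,u)$. Being closed, it contains the whole component or the one coupled with it. Hence $D$ is consistent.
\end{proof}

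\end{document}
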